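\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linktocpage=true]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\newcommand{\At}{\mathrm{At}}
\newcommand{\atc}{\mathrm{at}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
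\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Atiyah classes of regular Lie algebroids via Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a regular Lie algebroid whose anchor has kernel $K$ and image $F$.
Xiang proved that the Atiyah class of the dg manifold $A[1]$ restricts to that
of $K[1]$ and projects to the Molino class of $F$. We give a short proof.
Cartan's formula splits the tangent dg vector bundles of $A[1]$ and $K[1]$
compatibly, and the theorem follows from the naturality of Atiyah classes.
The same splitting shows that Todd classes restrict to $K[1]$, and that the
projection formula for Todd classes needs an additional factor.
\end{abstract}

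\maketitle
\tableofcontents

\section{Introduction}

A holomorphic vector bundle has a holomorphic connection exactly when its
Atiyah class vanishes~\cite{Atiyah}. Molino~\cite{Molino} defined a similar
obstruction for foliations, and both are instances of the Atiyah class of a
Lie pair~\cite{CSX}. Mehta, Sti\'enon and Xu~\cite{MSX} developed Atiyah and
Todd classes for differential graded (dg) manifolds. Their theory applies to
any Lie algebroid $A$, since the Chevalley--Eilenberg differential $d_A$ makes
$A[1]$ a dg manifold~\cite{Vai}.

In this paper $A\to M$ is regular, that is, its anchor $\rho$ has constant
rank. Its Atiyah sequence is
\[
 0\to K\xrightarrow{\,i\,}A\xrightarrow{\,\rho\,}F\to 0,
\]
and we put $B=T_M/F$. The main theorem of Xiang~\cite[Theorem~4.9]{Xiang}
compares the Atiyah classes of these three Lie algebroids: the class of $A[1]$
restricts to the class of $K[1]$, and its $B$-component is the pullback of the
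Molino class of $F$. Our purpose is to give a simpler proof of this theorem,
with the same hypotheses and the same identifications of cohomology groups
(see Theorem~\ref{thm:main}).

The proof in~\cite{Xiang} identifies $T_{A[1]}$ with the adjoint
representation up to homotopy~\cite{AC,GsM}, uses the formulas of~\cite{GsM}
for the basic curvature of a special connection, and applies the perturbation
lemma to obtain a smaller model $\cE$ on $K[1]\oplus B$. It then computes
every component of an Atiyah cocycle of $\cE$, and compares the results for
$A$ and $K$ term by term. We know of no other proof for general $A$. The case
$K=0$ is an earlier theorem of Chen, Xiang and Xu~\cite{CXX}. That case was
extended to Lie pairs by Liao~\cite{Liao} and to resolutions of modules by
Batakidis and Lavau~\cite{BL}, again by homological perturbation.

We use none of these steps. Choose a splitting $\tau\colon F\to A$. The
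contractions $\iota_{\tau u}$ and the Lie derivatives
$L_{\tau u}=[d_A,\iota_{\tau u}]$, for $u\in\Gamma(F)$, span a contractible
direct summand $\cC$ of $T_{A[1]}$. The fields $L_{\tau u}$ are tangent to
$K[1]$, where they span a direct summand $\cF$ with zero Atiyah class.
The complements match:
\[
 T_{A[1]}\cong\cE\oplus\cC,\qquad T_{K[1]}\cong i^*\cE\oplus\cF .
\]
Naturality of Atiyah classes, applied to these decompositions, gives the
restriction statement. Applied to the projection of $\cE$ onto $B$, it gives
the projection statement. We need neither an Atiyah cocycle of $\cE$ nor a
formula for its differential. Both are derived separately, for comparison
with~\cite{Xiang} (see Lemma~\ref{lem:model} and
Proposition~\ref{prop:cocycle}).

Several ingredients are known. The inclusion $\Psi$ and the homotopy $h$
below are, up to sign, those of~\cite{Xiang}, and for $K=0$ those
of~\cite{CXX}; see also~\cite{Vit}. Recovering a contraction from its homotopy
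is a standard device (cf.~\cite{BaL,Liao}). The naturality of Atiyah classes
and their expression by curvature go back to~\cite{Atiyah}; for naturality in
the dg setting see~\cite[Section~8.2]{CVdB} and the special
case~\cite[Proposition~2.4]{Xiang}. We prove the versions we need. Our
contribution is the pair of compatible decompositions and their use in place
of the cocycle computations.

The decompositions also determine the scalar Atiyah classes and the Todd
class (see Proposition~\ref{prop:Todd}). These restrict to the classes of
$K[1]$, as stated in~\cite{Xiang}. The projection statements made there for
these classes omit a contribution of $K$, and can fail without it (see
Example~\ref{ex:counter}). This does not affect the main theorem.

\section{Atiyah classes of dg vector bundles}

\subsection{Dg vector bundles and Atiyah classes}
All vector bundles are real and of finite rank, and linearity includes the
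Koszul sign rule. A dg vector bundle $\cV$ over a dg manifold $(\cM,Q)$ is a
graded vector bundle whose sections form a dg module $(\Gamma(\cV),Q_\cV)$
over $(C^\infty(\cM),Q)$. An example is $T_\cM$ with $L_Q=[Q,-]$. We write
$\Hom(\cV,\cW)$ for the complex of $C^\infty(\cM)$-linear maps, with
differential
\[
 \delta\varphi=Q_\cW\,\varphi-(-1)^{|\varphi|}\varphi\,Q_\cV .
\]
A \emph{morphism} is a cocycle of degree $0$ in this complex. Composition,
tensor product and pullback descend to cohomology. In particular, a morphism
composed with a cohomology class may be replaced by a homotopic one.

The Atiyah cocycle of a connection $\nabla$ on $\cV$ is
\begin{equation}\label{eq:at}
 \atc^\nabla(X,v)=[Q_\cV,\nabla_X]v-\nabla_{[Q,X]}v .
\end{equation}
Its class $\At_\cV\in H^1\Hom(T_\cM\otimes\cV,\cV)$ does not depend on
$\nabla$ and is the Atiyah class of $\cV$~\cite{MSX}. We put
$\At_\cM=\At_{T_\cM}$.

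\subsection{Naturality}
A morphism $f\colon\cN\to\cM$ of dg manifolds has a tangent morphism
$f_*\colon T_\cN\to f^*T_\cM$, given by $X\mapsto X\circ f^*$.

\begin{lemma}\label{lem:nat}
Let $\cV$ and $\cW$ be dg vector bundles over $\cM$ and $\cN$, respectively,
and let $\varphi\colon\cW\to f^*\cV$ be a morphism. Then
\[
 \varphi\circ\At_\cW=(f^*\At_\cV)\circ(f_*\otimes\varphi).
\]
\end{lemma}

\begin{proof}
View a connection on $\cV$ as an operator
$\nabla\colon\Gamma(\cV)\to\Gamma(T^*_\cM\otimes\cV)$. Then $\atc^\nabla$ is
its commutator with the differentials. Pullback of sections and of
$\cV$-valued one-forms commutes with the differentials and intertwines
$\nabla$ with the pullback connection $f^*\nabla$. Hence
$\atc^{f^*\nabla}=(f^*\atc^\nabla)\circ(f_*\otimes\id)$.

For a connection $\nabla'$ on $\cW$, the expression
$S(X,w)=\varphi(\nabla'_Xw)-(f^*\nabla)_X\varphi(w)$ is
$C^\infty(\cN)$-bilinear. By~\eqref{eq:at},
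$\delta S=\varphi\circ\atc^{\nabla'}-\atc^{f^*\nabla}\circ(\id\otimes\varphi)$.
\end{proof}

\section{Tangent bundles of regular Lie algebroids}

\subsection{The graded geometry of Lie algebroids}\label{sec:geometry}
Let $A$ be any Lie algebroid over $M$, and let $\pi\colon A[1]\to M$ be the
projection. The algebra of functions on $A[1]$ is
$\Omega_A=\Gamma(\wedge A^*)$. For a graded vector bundle $V$ over $M$ we have
$\Gamma(\pi^*V)=\Omega_A(V):=\Gamma(\wedge A^*\otimes V)$. The map
$\pi_*\colon\Gamma(T_{A[1]})\to\Omega_A(T_M)$ restricts a vector field to
$C^\infty(M)$. For instance, $\pi_*d_A=\rho\in\Omega_A^1(T_M)$.

A \emph{derivation of $A$ over} $v\in\Gamma(T_M)$ is an $\R$-linear operator
$D$ on $\Gamma(A)$ with $D(fa)=fDa+v(f)a$. We identify it with the vector
field of degree $0$ on $A[1]$ given by
\[
 Df=v(f),\qquad (D\xi)(a)=v(\xi(a))-\xi(Da)
 \qquad(f\in C^\infty(M),\ \xi\in\Omega^1_A).
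\]
Then $\pi_*D=v$ and $[D,\iota_a]=\iota_{Da}$. Cartan's formula says that
$L_a:=[d_A,\iota_a]$ is the derivation $[a,-]$ over $\rho a$.

The kernel of $\pi_*$ consists of the $C^\infty(M)$-linear derivations of
$\Omega_A$, so it is $\Omega_A(A[1])$, embedded by $a\mapsto\iota_a$. This
gives the following rule.
\begin{itemize}
\item[($*$)] The contractions with a local frame of $A$, together with any
derivations over a local frame of $T_M$, form a local frame of $T_{A[1]}$.
\end{itemize}

Let $\nabla$ be a connection on $V$ with curvature $R$, and denote its
pullback to $\pi^*V$ also by $\nabla$. Any dg structure on $\pi^*V$ can be
written as $\nabla_{d_A}+\Theta$, where $\Theta$ is $\Omega_A$-linear. The
pullback connection has curvature $\pi^*R$, so~\eqref{eq:at} reads
\begin{equation}\label{eq:curv}
 \atc^\nabla(X,-)=R(\rho,\pi_*X)+[\Theta,\nabla_X].
\end{equation}
Here $R(\rho,v)$ is the one-form $a\mapsto R(\rho a,v)$, extended
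$\Omega_A$-linearly in $v$.

\subsection{Splitting the tangent dg vector bundle}
From now on $A$ is regular. The letters $a,k,u,b$ denote sections of
$A,K,F,B$, respectively, and we also write $k$ for the corresponding section
of $K[1]$, of degree $-1$. Fix splittings $\tau\colon F\to A$ and
$j\colon B\to T_M$, and let $\pr_K$, $\pr_F$, $\pr_B$ be the projections for
$A=K\oplus\tau F$ and $T_M=F\oplus jB$. Fix a connection $\nabla^K$ on $K$
that extends the $F$-connection
\[
 \nabla^K_uk=[\tau u,k].
\]
The bundles $K$ and $B$ are $A$-modules, with $a\cdot k=[a,k]$ and
$a\cdot b=\pr_B[\rho a,jb]$. We write $d_{\CE}$ for Chevalley--Eilenberg
differentials and put $\cB=(\pi^*B,d_{\CE})$.

The formula
\[
 D_ba=\nabla^K_{jb}(\pr_Ka)+\tau\pr_F[jb,\rho a]
\]
defines a derivation of $A$ over $jb$. It is $C^\infty(M)$-linear in $b$,
because $\pr_Fj=0$. Put $E=K[1]\oplus B$ and $\cE=\pi^*E$, and define
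$\Omega_A$-linear maps
\begin{align*}
 \Psi&\colon\cE\to T_{A[1]}, & \Psi(k)&=\iota_k,\quad\Psi(b)=D_b,\\
 q&\colon T_{A[1]}\to\cB, & q&=\pr_B\circ\pi_* .
\end{align*}
Let $h\colon T_{A[1]}\to T_{A[1]}$ be $\pi_*$ followed by the
$\Omega_A$-linear extension of $v\mapsto\iota_{\tau\pr_Fv}$. It has degree
$-1$.

Let $\cC$ be the $\Omega_A$-span of all $\iota_{\tau u}$ and $L_{\tau u}$.
Since $L_{fa}=fL_a+(d_Af)\iota_a$, it suffices locally to let $u$ run through
a frame of $F$. By~($*$), the map $\Psi$ is injective and
\[
 T_{A[1]}=\Psi(\cE)\oplus\cC
\]
as graded vector bundles. Let $\Phi\colon T_{A[1]}\to\cE$ be the left inverse
of $\Psi$ with kernel $\cC$.

\begin{proposition}\label{prop:split}
We have $\id-\Psi\Phi=\delta h$. Consequently $\Psi(\cE)$ and $\cC$ are dg
subbundles, and $\cE$ inherits a differential $Q_\cE$ for which $\Psi$ and
$\Phi$ are homotopy inverse morphisms. Moreover, $q$ is a morphism, and hence
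so is the projection $p=q\Psi\colon\cE\to\cB$.
\end{proposition}

\begin{proof}
For $f\in C^\infty(M)$ we have
$([d_A,D_b]f)(a)=[\rho a,jb]f+\rho(D_ba)f=j(a\cdot b)f$. Thus
\begin{equation}\label{eq:key}
 \pi_*[d_A,D_b]=j(d_{\CE}b).
\end{equation}
The map $\delta h=L_{d_A}h+hL_{d_A}$ is $\Omega_A$-linear and commutes with
$L_{d_A}$. The map $h$ kills $\iota_a$ and $D_b$, and by~\eqref{eq:key} it
kills $[d_A,D_b]$. Therefore
\[
 (\delta h)\iota_a=hL_a=\iota_{\tau\rho a},\qquad
 (\delta h)L_a=L_{d_A}(\delta h)\iota_a=L_{\tau\rho a},\qquad
 (\delta h)D_b=0 .
\]
So $\delta h$ is zero on $\Psi(\cE)$ and the identity on $\cC$, which is the
first claim. These two subbundles are then the kernel and image of a
morphism, so $L_{d_A}$ preserves them.

It remains to check $qL_{d_A}=d_{\CE}\,q$ on generators. Both sides vanish on
$\iota_a$ and $L_a$, since $\pr_B\rho=0$ and $[d_A,L_a]=0$. They agree on
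$D_b$ by~\eqref{eq:key}.
\end{proof}

\subsection{Comparison with Xiang's model}\label{sec:compare}
This subsection is not used in the proof of Theorem~\ref{thm:main}. It checks
that our objects are those of~\cite{Xiang}.

The construction there starts from $(\tau,j,\nabla^K)$ and a further
connection on $F$, and produces a connection $\nabla^A$ on $A$. By its
definition, $\nabla^A_{jb}=D_b$, so the inclusion $\Psi$ used there is ours.
Any morphism $\Phi'$ with $\Phi'\Psi=\id$ satisfies
$\Phi'-\Phi=\delta(\Phi'h)$, so the identifications of cohomology groups also
agree. The differential $Q_\cE$ is determined by $\Psi$, and it has the form
given in~\cite{Xiang}.

\begin{lemma}\label{lem:model}
We have $Q_\cE=d_{\CE}-\Omega$, where $\Omega\in\Omega_A^2(\Hom(B,K[1]))$ is
minus the basic curvature:
\begin{equation}\label{eq:Omega}
 \Omega(b)(a,a')=[D_ba,a']+[a,D_ba']-D_b[a,a']-D_{a\cdot b}a'+D_{a'\cdot b}a .
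\end{equation}
\end{lemma}

\begin{proof}
The field $L_k$ kills $C^\infty(M)$, and $(L_k\xi)(a)=\xi([a,k])$. Hence
$L_k=\Psi(d_{\CE}k)$. Since $p$ is a morphism, $Q_\cE b=d_{\CE}b-\Omega(b)$
for some $\Omega(b)\in\Omega^2_A(K[1])$.

For a vector field $Y$ of degree $1$, define $Y\{a,a'\}\in\Gamma(A)$ by
$\iota_{Y\{a,a'\}}=[[\iota_a,Y],\iota_{a'}]$. Then $d_A\{a,a'\}=[a,a']$. For a
derivation $D$, a one-form $\xi$ and a two-form $\omega$, the Jacobi identity
and the Leibniz rule give
\begin{gather*}
 [d_A,D]\{a,a'\}=[Da,a']+[a,Da']-D[a,a'],\\
 (\xi D)\{a,a'\}=\xi(a)Da'-\xi(a')Da,\qquad
 (\omega\iota_k)\{a,a'\}=-\omega(a,a')k .
\end{gather*}
Applying these to $[d_A,D_b]=\Psi(d_{\CE}b-\Omega(b))$
gives~\eqref{eq:Omega}.
\end{proof}

\section{Atiyah classes of regular Lie algebroids}

\subsection{Atiyah classes}
Write $i\colon K[1]\to A[1]$ for the inclusion of dg manifolds, and put
\begin{align*}
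 H^1(A;E^*\otimes\End E)&=H^1\Hom(\cE\otimes\cE,\cE),\\
 H^1(K;E^*\otimes\End E)&=H^1\Hom(i^*\cE\otimes i^*\cE,i^*\cE).
\end{align*}
By Proposition~\ref{prop:split}, the map
$c\mapsto\Phi\circ c\circ(\Psi\otimes\Psi)$ is an isomorphism on cohomology.
It identifies $\At_{A[1]}$ with the class
\[
 \alpha:=\Phi\circ\At_{A[1]}\circ(\Psi\otimes\Psi)\in H^1(A;E^*\otimes\End E).
\]
Lemma~\ref{lem:nat} gives $\Phi\circ\At_{A[1]}=\At_\cE\circ(\id\otimes\Phi)$.
Since $\Phi\Psi=\id$ and $\Psi\Phi$ is homotopic to $\id$, the class $\alpha$
corresponds to $\At_\cE$ as well:
\begin{equation}\label{eq:alpha}
 \alpha=\At_\cE\circ(\Psi\otimes\id),\qquad
 \At_\cE=\alpha\circ(\Phi\otimes\id).
\end{equation}

Let $\nabla^B$ be a connection on $B$ extending the Bott connection
$\nabla^B_ub=\pr_B[u,jb]$, and let $R^B$ be its curvature. The Molino class
$\At_B\in H^1_{\CE}(F;B^*\otimes\End B)$, also called the Atiyah class of the
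Lie pair $(T_M,F)$, is by definition the class of
$\atc_B(u)(b,b')=R^B(u,jb)b'$~\cite{CSX,Molino}.

The differential of $\cB$ is $\nabla^B_{d_A}$, so~\eqref{eq:curv} applies with
$\Theta=0$. The Bott connection is flat, so $R^B(\rho,\pi_*X)$ depends only on
$qX$. Hence
\begin{equation}\label{eq:AtB}
 \At_\cB=(\rho^*\At_B)\circ(q\otimes\id).
\end{equation}

\subsection{Functoriality along the Atiyah sequence}
For $c\in\Hom(\cE\otimes\cE,\cE)$, let $\Pr(c)\in\Omega_A(B^*\otimes\End B)$
be the restriction of $p\circ c$ to $B\otimes B$.

By~($*$) for the Lie algebroid $K$, the assignments $k\mapsto\iota_k$ and
$v\mapsto\nabla^K_v$ identify the pullback of $K[1]\oplus T_M$ to $K[1]$ with
$T_{K[1]}$. Under this identification, put
\[
 s=\id\oplus j\colon i^*\cE\to T_{K[1]},\qquad
 r=\id\oplus\pr_B\colon T_{K[1]}\to i^*\cE .
\]

\begin{theorem}[{\cite[Theorem~4.9]{Xiang}}]\label{thm:main}
Let $A$ be a regular Lie algebroid, with any choice of $(\tau,j,\nabla^K)$ as
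above.
\begin{enumerate}
\item The projection $\Pr$ sends $\alpha$ to $\rho^*\At_B$. Precisely, for
every cocycle $c$ representing $\alpha$, the cochain $\Pr(c)$ is a cocycle
representing $\rho^*\At_B\in H^1_{\CE}(A;B^*\otimes\End B)$. In particular,
for $A=F$, the isomorphism above identifies $\At_{F[1]}$ with $\At_B$.
\item The maps $s$ and $r$ are morphisms, and the maps
$c\mapsto s\circ c\circ(r\otimes r)$ and $c\mapsto c\circ(r\otimes\id)$ are
injective on $H^1(K;E^*\otimes\End E)$. Under these inclusions, the Atiyah
classes of $K[1]$ and of $i^*\cE$ both equal the restriction $i^*\alpha$:
\[
 \At_{K[1]}=s\circ(i^*\alpha)\circ(r\otimes r),\qquad
 \At_{i^*\cE}=(i^*\alpha)\circ(r\otimes\id).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lemma~\ref{lem:nat} gives $p\circ\At_\cE=\At_\cB\circ(\id\otimes p)$.
Composing with $\Psi\otimes\id$ and using~\eqref{eq:alpha}
and~\eqref{eq:AtB}, we get $p\circ\alpha=(\rho^*\At_B)\circ(p\otimes p)$. So
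if $c$ represents $\alpha$, then
\[
 p\circ c=(\rho^*\atc_B)\circ(p\otimes p)+\delta S
\]
for some $S\in\Hom(\cE\otimes\cE,\cB)$ of degree $0$. The bundle $\cB$ has no
nonzero sections of negative degree, so $S$ kills $k\otimes k'$, $k\otimes b$
and $b\otimes k$. Thus $S=S_0\circ(p\otimes p)$ with
$S_0\in\Gamma(B^*\otimes\End B)$, and $\Pr(c)=\rho^*\atc_B+d_{\CE}S_0$. For
$A=F$, both $\Pr$ and $\rho^*$ are the identity.

(2) Let $\cF$ be the pullback of $F$ to $K[1]$, with differential
$d_K\otimes\id$. This makes sense because $K$ has zero anchor. Any pullback
connection on $\cF$ has $\Theta=0$, so $\At_\cF=0$ by~\eqref{eq:curv} for $K$.
Define $t\colon\cF\to T_{K[1]}$ by $t(u)=\nabla^K_u$. As graded vector
bundles,
\begin{equation}\label{eq:splitK}
 T_{K[1]}=s(i^*\cE)\oplus t(\cF),
\end{equation}
and the first projection is $r$. Denote the second by $r'$.

The derivations $D_b$ and $L_{\tau u}$ preserve $\Gamma(K)$, where they act as
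$\nabla^K_{jb}$ and $\nabla^K_u$. Also $\iota_k$ commutes with
$i^*\colon\Omega_A\to\Omega_K$. Hence
\[
 i_*\circ s=i^*\Psi,\qquad i_*(t(u))=i^*L_{\tau u}.
\]
The morphism $i_*$ is injective, $i^*\Psi$ is a morphism, and $L_{\tau u}$ is
a cocycle. So $s$ and $t$ are morphisms, and~\eqref{eq:splitK} is a
decomposition of dg vector bundles. In particular $r$ and $r'$ are morphisms,
and the injectivity claims follow from $rs=\id$.

Since $\Phi\Psi=\id$ and $\Phi(L_{\tau u})=0$, the last display also gives
$(i^*\Phi)\circ i_*=r$. By~\eqref{eq:alpha},
\[
 (i^*\At_\cE)\circ(i_*\otimes\id)=(i^*\alpha)\circ(r\otimes\id).
\]
Now Lemma~\ref{lem:nat}, with $(f,\varphi)$ equal to $(i,\id)$, $(i,r)$ and
$(\id,r')$ in turn, gives
\[
 \At_{i^*\cE}=(i^*\alpha)\circ(r\otimes\id),\qquad
 r\circ\At_{K[1]}=(i^*\alpha)\circ(r\otimes r),\qquad
 r'\circ\At_{K[1]}=0 .
\]
As $sr+tr'=\id$, this proves the theorem.
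\end{proof}

\begin{remark}
We phrased (1) in terms of representatives because $\Pr$ is not a cochain map
when $\Omega\neq0$. Indeed, let $c$ have the single component
$c(k,b)=\lambda(k)b$, where $\lambda\in\Gamma(K^*)$. Then $\Pr(c)=0$, whereas
$\Pr(\delta c)(b,b')=\pm\lambda(\Omega(b))b'$. Part (1) shows that $\Pr$ is
nevertheless well defined on the class $\alpha$.
\end{remark}

\subsection{An explicit cocycle}
Formula~\eqref{eq:curv} also yields the representative of $\alpha$ found
in~\cite[Section~4.1]{Xiang}. Let $\nabla_b$ denote the derivative of tensors
induced by $D_b$ on $A$, $\nabla^K_{jb}$ on $K$ and $\nabla^B_{jb}$ on $B$.

\begin{proposition}[\cite{Xiang}]\label{prop:cocycle}
The class $\alpha$ is represented by the cocycle $c$ with
\begin{gather*}
 c(k,k')=[k,k'],\qquad c(k,b)=c(b,k)=\Omega(b)(-,k),\\
 c(b,b')=R^B(\rho,jb)b'+(\nabla_b\Omega)(b').
\end{gather*}
\end{proposition}

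\begin{proof}
Take $\nabla=\nabla^K\oplus\nabla^B$, with curvature $R=R^K\oplus R^B$, and
put $c=\atc^\nabla\circ(\Psi\otimes\id)$. By Lemma~\ref{lem:model},
$\Theta=\theta-\Omega$, where $\theta\in\Omega^1_A(\End K)$ is given by
$\theta(a)k=[\pr_Ka,k]$. By~\eqref{eq:curv},
\[
 c(k,-)=\iota_k\Theta,\qquad c(b,-)=R(\rho,jb)-\nabla_b\Theta .
\]
This gives $c(k,k')$, $c(k,b)$ and $c(b,b')$ at once. It also gives
\[
 c(b,k)(k')=[\nabla_bk',k]+[k',\nabla_bk]-\nabla_b[k',k],\qquad
 c(b,k)(\tau u)=R^K(u,jb)k .
\]
By~\eqref{eq:Omega}, these are $\Omega(b)(k',k)$ and $\Omega(b)(\tau u,k)$.
\end{proof}

\section{Scalar Atiyah and Todd classes}

\subsection{Restriction and factorization}
The scalar Atiyah classes and the Todd class of a dg vector bundle $\cV$ over
$\cM$ are
\[
 \ch_n(\cV)=\frac1{n!}\Big(\frac{\sqrt{-1}}{2\pi}\Big)^n\str(\At_\cV^n)
 \in H^n(\Omega^n(\cM),L_Q)\quad(n\geq1),\qquad
 \Td(\cV)=\Ber\frac{\At_\cV}{1-e^{-\At_\cV}} .
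\]
We write $\ch_n(\cM)$ and $\Td(\cM)$ when $\cV=T_\cM$. The same formulas
applied to $\At_B$ define $\ch_n(B)$ and $\Td(B)$. Let
$\cK=\ker p=(\pi^*K[1],d_{\CE})$.

\begin{proposition}\label{prop:Todd}
For every regular Lie algebroid $A$,
\begin{align*}
 i^*\ch_n(A[1])&=\ch_n(K[1]), &
 \ch_n(A[1])&=q^*\rho^*\ch_n(B)+\ch_n(\cK),\\
 i^*\Td(A[1])&=\Td(K[1]), &
 \Td(A[1])&=q^*\rho^*\Td(B)\cdot\Td(\cK).
\end{align*}
\end{proposition}

\begin{proof}
The classes $\ch_n$ commute with pullback by Lemma~\ref{lem:nat}. They are
additive in short exact sequences: a connection preserving a dg subbundle has
a block triangular Atiyah cocycle, whose diagonal blocks are Atiyah cocycles
of the subbundle and the quotient.

We have $\At_\cC=0$, since $h$ is a null-homotopy of $\id_\cC$, and we saw
that $\At_\cF=0$. Hence
\[
 \ch_n(A[1])=\ch_n(\cE)=\ch_n(\cB)+\ch_n(\cK),\qquad
 \ch_n(K[1])=\ch_n(i^*\cE)=i^*\ch_n(\cE).
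\]
By~\eqref{eq:AtB}, $\ch_n(\cB)=q^*\rho^*\ch_n(B)$. The formulas for $\Td$
follow, since $\Td$ is the exponential of a universal linear combination of
the $\ch_n$.
\end{proof}

In~\cite{Xiang}, forms are restricted along
$(i^*\Psi)\circ r=i^*(\Psi\Phi)\circ i_*$, which is homotopic to $i_*$. So the
left column recovers the second parts
of~\cite[Propositions~5.6 and~5.9]{Xiang}.

\subsection{The contribution of the isotropy}
The first parts of those two propositions assert that projecting
$\wedge E^*$ onto $\wedge B^*$ sends $\ch_n(A[1])$ and $\Td(A[1])$ to
$\rho^*\ch_n(B)$ and $\rho^*\Td(B)$. This holds when $\Omega=0$, because then
$c(b,k)=0$ in Proposition~\ref{prop:cocycle} and $\ch_n(\cK)$ projects to
zero. It does not hold in general.

\begin{example}\label{ex:counter}
Let $M=S^1\times\R$, with coordinates $(x,y)$, and let $F$ be spanned by
$u=\partial_x+y^2\partial_y$. Put $b=\pr_B\partial_y$ and $jb=\partial_y$.
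Then $\nabla^B_ub=-2yb$. Choosing $\nabla^B_{\partial_y}b=0$, we find
$R^B(u,\partial_y)b=2b$, so $\tr\atc_B$ has the value $2$ on $(u,b)$. If $b^*$
is the dual frame, the coboundary of $gb^*$ has the value $u(g)+2yg$. On the
circle $y=0$ this is $\partial_xg$, which has integral zero. Hence
$\tr\At_B\neq0$.

Let $A=F\oplus B$ be the semidirect product, with anchor the first projection
and bracket
\[
 [u_1+b_1,u_2+b_2]=[u_1,u_2]+\nabla^B_{u_1}b_2-\nabla^B_{u_2}b_1 .
\]
Then $K=B$ as $A$-modules, so $\cK=\cB[1]$. A shift by one reverses the sign
of the supertrace, so $\ch_n(\cK)=-\ch_n(\cB)$. By
Proposition~\ref{prop:Todd}, $\ch_n(A[1])=0$ for all $n$, and $\Td(A[1])=1$.

On the other hand, $\rho^*$ is injective on cohomology, because the inclusion
of $F$ in $A$ is a Lie algebroid morphism right inverse to $\rho$. Therefore
$\rho^*\ch_1(B)\neq0$, and
$\rho^*\Td(B)=1+\frac12\rho^*\tr\At_B+\cdots\neq1$.
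\end{example}

\end{document}
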